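# An upper bound on the size of set families with no induced diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diamond $\mathcal Q_2$ is the Boolean lattice of dimension two. Let $\operatorname{La}(n,\mathcal Q_2)$ and $\operatorname{La}^*(n,\mathcal Q_2)$ denote the largest sizes of families of subsets of $[n]$ with no weak copy and with no induced copy of $\mathcal Q_2$, respectively. By a recent construction of Tompkins, both are at least $(2.1479-o(1))\binom{n}{\lfloor n/2\rfloor}$. The best published upper bounds have leading coefficient $2.20711$ in the weak case (Grósz, Methuku and Tompkins) and $2.583$ in the induced case (Lu and Milans). We prove
$$\operatorname{La}^*(n,\mathcal Q_2)\le\Big(1+\frac{2}{\sqrt3}+o(1)\Big)\binom{n}{\lfloor n/2\rfloor},\qquad 1+\frac2{\sqrt3}<2.15471 .$$
This narrows the range for the induced diamond from about $0.435$ to less than $0.007$. The proof needs to forbid only those diamonds whose two middle sets differ by the exchange of one element. It redistributes weight inside the convex hull of the family.

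## 1 Introduction

We write $[n]=\{1,\dots,n\}$ and order its power set $2^{[n]}$ by inclusion. The sets of a given size form a *level*. A set $B$ *covers* $A$ if $A\subset B$ and $|B|=|A|+1$. The subject of this paper begins with the following theorem.

**Theorem 1.1** (Sperner [16]). *An antichain in $2^{[n]}$ has at most $\binom{n}{\lfloor n/2\rfloor}$ members.*

**Definition 1.2.** Let $P$ be a finite poset and $\mathcal F\subseteq 2^{[n]}$. A *weak copy* of $P$ in $\mathcal F$ is an injection $\varphi:P\to\mathcal F$ such that $p\le q$ implies $\varphi(p)\subseteq\varphi(q)$. The copy is *induced* if the reverse implication also holds. The largest size of a family with no weak copy of $P$ is $\operatorname{La}(n,P)$, and the largest size of one with no induced copy is $\operatorname{La}^*(n,P)$.

Clearly $\operatorname{La}(n,P)\le\operatorname{La}^*(n,P)$. Erdős [6] solved the problem for chains, and Katona and Tarján [10] posed it for general posets. When the Hasse diagram of $P$ is a tree, the asymptotics were found by Bukh [4] for weak copies and by Boehnlein and Jiang [3] for induced copies. Induced copies are usually harder to force. Even the estimate $\operatorname{La}^*(n,P)=O\big(\binom{n}{\lfloor n/2\rfloor}\big)$ is a substantial theorem, due to Methuku and Pálvölgyi [15].

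**Definition 1.3.** A *diamond* consists of four distinct sets $A,B,B',C$ with $A\subset B\subset C$ and $A\subset B'\subset C$. It is *induced* if $B$ and $B'$ are incomparable. We call it *thin* if $|B\setminus B'|=|B'\setminus B|=1$.

Diamonds and induced diamonds are exactly the weak and induced copies of $\mathcal Q_2$. Every thin diamond is induced. It is also rank-preserving in the sense of Gerbner, Methuku, Nagy, Patkós and Vizer [7]. The bottom and top of a thin diamond may be at any distance from its middle sets.

The diamond is the best known open case of the problem. For weak copies, upper bounds were obtained by Axenovich, Manske and Martin [1], Griggs, Li and Lu [8], and Kramer, Martin and Young [11], whose coefficient is $2.25$. These were improved as follows.

**Theorem 1.4** (Grósz, Methuku and Tompkins [9]). $\operatorname{La}(n,\mathcal Q_2)\le\big(\frac{3+\sqrt2}{2}+o(1)\big)\binom{n}{\lfloor n/2\rfloor}$.

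Those arguments use the fact that a diamond-free family has no chain of four sets. A family with no induced diamond may contain arbitrarily long chains, and the known bound for it is much weaker.

**Theorem 1.5** (Lu and Milans [12]). $\operatorname{La}^*(n,\mathcal Q_2)\le(2.583+o(1))\binom{n}{\lfloor n/2\rfloor}$.

The correct coefficient in the weak case was long expected to be $2$. Tompkins disproved this with a construction over $\mathbb F_4$, related to the linear-algebraic construction of Ellis, Ivan and Leader [5].

**Theorem 1.6** (Tompkins [17]).
$$\operatorname{La}(n,\mathcal Q_2)\ge\Big(2+\frac{29}{135}\prod_{i\ge1}(1-4^{-i})+o(1)\Big)\binom{n}{\lfloor n/2\rfloor}.$$
*The coefficient is $2.1479\ldots$*

His family lies in three consecutive levels, where weak, induced and thin diamonds coincide. For families confined to the three middle levels, Manske and Shen [14] proved an upper bound with coefficient $1+2/\sqrt3$. Balogh, Hu, Lidický and Liu [2] lowered it to $2.15121$ using flag algebras.

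**Definition 1.7.** For $S\subseteq[n]$ let $\mu(S)=\binom{n}{|S|}^{-1}$. The *Lubell function* of a family is $l(\mathcal F)=\sum_{S\in\mathcal F}\mu(S)$.

**Observation 1.8** (Lubell [13]). *A uniformly random maximal chain of $2^{[n]}$ passes through $S$ with probability $\mu(S)$. Each level has Lubell function $1$, and $|\mathcal F|\le l(\mathcal F)\binom{n}{\lfloor n/2\rfloor}$.*

A diamond-free family containing $\emptyset$ can have Lubell function $2.25-o(1)$ (see [9]). A bound below $2.25$ must therefore use the position of the family in the lattice. In Section 2 we prove the following.

**Lemma 1.9.** *Let $\mathcal F\subseteq2^{[n]}$ contain no thin diamond. Suppose that the sizes of its members lie among $L$ consecutive integers, all in $[n/3,2n/3]$. Then*
$$l(\mathcal F)\le 1+\frac{2}{\sqrt3}+\frac{9L}{n}.$$

In Section 3 we deduce the main result.

**Theorem 1.10.** *Every family $\mathcal F\subseteq 2^{[n]}$ with no thin diamond satisfies*
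$$|\mathcal F|\le\Bigg(1+\frac{2}{\sqrt3}+O\bigg(\sqrt{\frac{\log n}{n}}\bigg)\Bigg)\binom{n}{\lfloor n/2\rfloor}.$$
*Consequently, for all large $n$,*
$$2.1479\binom{n}{\lfloor n/2\rfloor}\le\operatorname{La}(n,\mathcal Q_2)\le\operatorname{La}^*(n,\mathcal Q_2)\le2.15471\binom{n}{\lfloor n/2\rfloor}.$$

Theorem 1.10 improves Theorems 1.4 and 1.5 together, and the same bound applies to rank-preserving copies. It does not determine the leading coefficient, and it does not show that the weak and induced coefficients are equal. For families in three levels, the bound of [2] remains slightly stronger.

The closest earlier result is that of Manske and Shen, whose constant we recover without their restriction to three levels. Counting the neighbours of a set in the adjacent levels is the approach of the three-level arguments in [1, 14]. Grouping maximal chains by the first member they meet goes back to [8] and is used in [9, 11].

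Our new step is to group chains by where they enter and leave the *convex hull* of the family. A chain that enters or leaves the hull at a set outside the family wastes part of its contribution. This waste pays for long chains and for gaps between comparable members, with no induction on $n$.

## 2 Families with no thin diamond – Proof of Lemma 1.9

### 2.1 Definitions and a numerical lemma

**Definition 2.1.** Let $a=\frac1{\sqrt3}-\frac12=0.07735\ldots$, so that
$$a(1+a)=\frac1{12},\qquad 2+2a=1+\frac2{\sqrt3}.$$
For $0<t\le\tau\le1$ define
$$\kappa(t)=\max(2t-1,0),$$
$$g(t)=(1+a)t-a\kappa(t)=t+a\min(t,1-t),$$
$$f(t,\tau)=a(\tau-t)\kappa(\tau)+(1+a)\,t\,(1-\tau).$$

**Lemma 2.2.** *If $0<r\le\rho\le1$ and $0<s\le\sigma\le1$, then*
$$g(r)+g(s)+\frac{f(r,\rho)}{s}+\frac{f(s,\sigma)}{r}\ge1. \tag{1}$$

The proof is elementary and is given in Appendix A. For the rest of this section, $\mathcal F$ satisfies the hypotheses of Lemma 1.9.

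**Notation.** The *convex hull* of $\mathcal F$ is
$$\mathcal C=\{S\subseteq[n]: A\subseteq S\subseteq C\text{ for some }A,C\in\mathcal F\}.$$
The sets in $\mathcal C\setminus\mathcal F$ are called *holes*. The hull lies in the same $L$ levels as $\mathcal F$, so $l(\mathcal C)\le L$. For $S\in\mathcal C$ put
$$D(S)=\{x\in S:S\setminus\{x\}\notin\mathcal C\},\qquad U(S)=\{y\in[n]\setminus S:S\cup\{y\}\notin\mathcal C\},$$
$$r(S)=\frac{|D(S)|+1}{|S|+1},\qquad s(S)=\frac{|U(S)|+1}{n-|S|+1}.$$
Both $r(S)$ and $s(S)$ lie in $(0,1]$. Up to a small error, they are the proportions of downward and upward steps from $S$ that leave the hull.

Replacing every set by its complement preserves the hypotheses of Lemma 1.9 and the measure $\mu$. It exchanges $D$ with $U$ and $r$ with $s$. We refer to this symmetry as *duality*.

*Outline of the proof.* Each $S\in\mathcal C$ is given weight roughly $(1+a)(r(S)+s(S))\mu(S)$. A maximal chain enters and leaves $\mathcal C$ at most once, so the total weight is roughly $2+2a$ at most (Subsection 2.3). Every set then passes some of its weight to the members of $\mathcal F$ adjacent to it (Subsection 2.4). The structural facts of Subsection 2.2, together with Lemma 2.2, show that each $B\in\mathcal F$ ends with weight at least $\mu(B)$.

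### 2.2 On the structure of the convex hull

Every $S\in\mathcal C$ lies below a member of $\mathcal F$. Hence, for $x\in S$, we have $x\in D(S)$ exactly when $S\setminus\{x\}$ contains no member of $\mathcal F$.

**Proposition 2.3.** *Let $B\in\mathcal F$ and $x\in B$, and suppose that $S=B\setminus\{x\}$ belongs to $\mathcal C$.*

1. *At most $|U(B)|+1$ members of $\mathcal F$ cover $S$.*
2. *$D(B)\subseteq D(S)$.*
3. *If $S\in\mathcal F$, then $D(S)$ also contains every $x'\in S$ with $B\setminus\{x'\}\in\mathcal F$.*

*Proof.* (1) Choose $A\in\mathcal F$ with $A\subseteq S$. A member of $\mathcal F$ other than $B$ that covers $S$ has the form $B'=S\cup\{y\}$ with $y\notin B$. If $B\cup\{y\}\in\mathcal C$, then some $C\in\mathcal F$ contains $B\cup B'$, and $A,B,B',C$ form a thin diamond. So $y\in U(B)$.

(2) Let $x'\in D(B)$. Then $x'\ne x$, because $S\in\mathcal C$. The set $B\setminus\{x'\}$ contains no member of $\mathcal F$, and so neither does its subset $S\setminus\{x'\}$.

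(3) If $S\setminus\{x'\}$ contained some $A\in\mathcal F$, then $A$, $B\setminus\{x\}$, $B\setminus\{x'\}$, $B$ would form a thin diamond. ∎

Part 3 is what controls long chains. If $B$ covers many members of $\mathcal F$, then most downward steps from each of them leave the hull.

### 2.3 Chain calculations

**Proposition 2.4.** *We have*
$$\sum_{S\in\mathcal C}\mu(S)r(S)\le1+\frac{3L}{n}\qquad\text{and}\qquad\sum_{S\in\mathcal C}\mu(S)s(S)\le1+\frac{3L}{n}.$$

*Proof.* Take a uniformly random maximal chain. Since $\mathcal C$ is convex, the sets of the chain that lie in $\mathcal C$ are consecutive. So a set $S\in\mathcal C$ is the first of them exactly when the chain passes through $S$ and the preceding set is outside $\mathcal C$. This has probability $\mu(S)|D(S)|/|S|$. These events are disjoint for different $S$, whence
$$\sum_{S\in\mathcal C}\mu(S)\frac{|D(S)|}{|S|}\le1.$$
Now $r(S)\le |D(S)|/|S|+3/n$, because $|S|\ge n/3$. Together with $l(\mathcal C)\le L$, this gives the first inequality. The second follows by duality. ∎

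### 2.4 Redistributing the weight

Give each $S\in\mathcal C$ the initial weight
$$\mu(S)\Big((1+a)\big(r(S)+s(S)\big)+\frac2n\Big).$$
By Proposition 2.4, the total weight is at most
$$2(1+a)+\big(6(1+a)+2\big)\frac Ln\ \le\ 1+\frac2{\sqrt3}+\frac{9L}{n}. \tag{2}$$

Define
$$\beta^{\uparrow}(S)=\begin{cases}a\,\kappa(r(S))+\frac1n&\text{if }S\in\mathcal F,\\[2pt](1+a)\,r(S)&\text{if $S$ is a hole,}\end{cases}$$
and define $\beta^\downarrow(S)$ in the same way with $s(S)$ in place of $r(S)$. All sets $S\in\mathcal C$ now make two transfers simultaneously.

- The set $S$ sends weight $\mu(S)\beta^\uparrow(S)$ upward, in equal parts, to the members of $\mathcal F$ that cover it.
- It sends weight $\mu(S)\beta^\downarrow(S)$ downward, in equal parts, to the members of $\mathcal F$ that it covers.

Weight with no recipient is discarded. The total weight does not increase, and every hole is left with nonnegative weight. A member $B\in\mathcal F$ keeps exactly
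$$\mu(B)\big(g(r(B))+g(s(B))\big) \tag{3}$$
of its initial weight. It remains to estimate what $B$ receives.

**Proposition 2.5.** *Let $B\in\mathcal F$, and write $r=r(B)$ and $s=s(B)$. There are $\rho\in[r,1]$ and $\sigma\in[s,1]$ such that $B$ receives at least $\mu(B)f(r,\rho)/s$ from the sets it covers, and at least $\mu(B)f(s,\sigma)/r$ from the sets that cover it.*

*Proof.* By duality it suffices to treat the sets covered by $B$. Put $b=|B|$. Suppose that $B$ covers $k$ members of $\mathcal F$ and $h$ holes, so that $k+h+|D(B)|=b$. Define
$$\rho=\frac{|D(B)|+k+1}{b+1}.$$
Then
$$\rho-r=\frac{k}{b+1},\qquad 1-\rho=\frac{h}{b+1}. \tag{4}$$

Let $S\in\mathcal C$ be covered by $B$. We have $\mu(S)=\mu(B)(n-b+1)/b$. By Proposition 2.3(1), the weight that $S$ sends upward is shared among at most $|U(B)|+1=s(n-b+1)$ sets. Hence $B$ receives from $S$ at least
$$\frac{\mu(B)}{bs}\,\beta^\uparrow(S). \tag{5}$$

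If $S$ is a hole, Proposition 2.3(2) gives $r(S)\ge(|D(B)|+1)/b\ge r$. Therefore $\beta^\uparrow(S)\ge(1+a)r$.

If $S\in\mathcal F$, parts 2 and 3 of Proposition 2.3 supply two disjoint subsets of $D(S)$, of sizes $|D(B)|$ and $k-1$. Thus
$$r(S)\ge\frac{|D(B)|+k}{b}\ge\rho-\frac1{b+1}\ge\rho-\frac3n .$$
The function $\kappa$ is nondecreasing and $2$-Lipschitz, and $6a<1$. It follows that
$$\beta^\uparrow(S)\ge a\kappa(\rho)-\frac{6a}n+\frac1n\ge a\kappa(\rho).$$

Summing (5) over these $k+h$ sets and using (4), we find that $B$ receives at least
$$\frac{\mu(B)}{s}\cdot\frac{k\,a\kappa(\rho)+h(1+a)r}{b+1}=\mu(B)\,\frac{f(r,\rho)}{s}. \qquad∎$$

By (3), Proposition 2.5 and Lemma 2.2, every $B\in\mathcal F$ ends with weight at least $\mu(B)$. So $l(\mathcal F)$ is at most the total initial weight, which is bounded in (2). This proves Lemma 1.9. ∎

## 3 Families with no induced diamond – Proof of Theorem 1.10

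Let $\mathcal F\subseteq2^{[n]}$ contain no thin diamond, and let
$$\mathcal F'=\Big\{B\in\mathcal F:\big||B|-n/2\big|\le\sqrt{n\ln n}\Big\}.$$
By Hoeffding's inequality, $|\mathcal F\setminus\mathcal F'|\le 2^{n+1}/n^2$. Since $\binom n{\lfloor n/2\rfloor}\ge 2^n/(n+1)$, this is $O(1/n)\binom n{\lfloor n/2\rfloor}$.

For large $n$, the family $\mathcal F'$ satisfies the hypotheses of Lemma 1.9 with $L\le2\sqrt{n\ln n}+1$. Observation 1.8 now gives
$$|\mathcal F|\le\Big(l(\mathcal F')+O(1/n)\Big)\binom n{\lfloor n/2\rfloor}\le\Bigg(1+\frac2{\sqrt3}+O\bigg(\sqrt{\frac{\log n}{n}}\bigg)\Bigg)\binom n{\lfloor n/2\rfloor}.$$

A family with no induced diamond has no thin diamond, so this bounds $\operatorname{La}^*(n,\mathcal Q_2)$. The numerical bounds in the theorem follow from $1+2/\sqrt3=2.154700\ldots$ and Theorem 1.6. ∎

## References

1. M. Axenovich, J. Manske and R. Martin, $Q_2$-free families in the Boolean lattice, *Order* 29 (2012), 177–191.
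2. J. Balogh, P. Hu, B. Lidický and H. Liu, Upper bounds on the size of 4- and 6-cycle-free subgraphs of the hypercube, *European J. Combin.* 35 (2014), 75–85.
3. E. Boehnlein and T. Jiang, Set families with a forbidden induced subposet, *Combin. Probab. Comput.* 21 (2012), 496–511.
4. B. Bukh, Set families with a forbidden subposet, *Electron. J. Combin.* 16 (2009), R142.
5. D. Ellis, M.-R. Ivan and I. Leader, Turán densities for daisies and hypercubes, *Bull. London Math. Soc.* 56 (2024).
6. P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945), 898–902.
7. D. Gerbner, A. Methuku, D. T. Nagy, B. Patkós and M. Vizer, Forbidding rank-preserving copies of a poset, *Order* 36 (2019).
8. J. R. Griggs, W.-T. Li and L. Lu, Diamond-free families, *J. Combin. Theory Ser. A* 119 (2012), 310–322.
9. D. Grósz, A. Methuku and C. Tompkins, An upper bound on the size of diamond-free families of sets, *J. Combin. Theory Ser. A* 156 (2018); arXiv:1601.06332.
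10. G. O. H. Katona and T. G. Tarján, Extremal problems with excluded subgraphs in the $n$-cube, in *Graph Theory (Łagów, 1981)*, Lecture Notes in Math. 1018, Springer, 1983, 84–93.
11. L. Kramer, R. R. Martin and M. Young, On diamond-free subposets of the Boolean lattice, *J. Combin. Theory Ser. A* 120 (2013), 545–560.
12. L. Lu and K. G. Milans, Set families with forbidden subposets, *J. Combin. Theory Ser. A* 136 (2015); arXiv:1408.0646.
13. D. Lubell, A short proof of Sperner's lemma, *J. Combin. Theory* 1 (1966), 299.
14. J. Manske and J. Shen, Three layer $Q_2$-free families in the Boolean lattice, *Order* 30 (2013), 585–592.
15. A. Methuku and D. Pálvölgyi, Forbidden hypermatrices imply general bounds on induced forbidden subposet problems, *Combin. Probab. Comput.* 26 (2017); arXiv:1408.4093.
16. E. Sperner, Ein Satz über Untermengen einer endlichen Menge, *Math. Z.* 27 (1928), 544–548.
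17. C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497 (2026).

## Appendix A. Proof of Lemma 2.2

We have $0.0773<a<0.0774$. Put $t_0=3a/(1+3a)$, so that $0.188<t_0<0.189$. We first bound $f$ in terms of its first variable alone.

**Proposition A.1.** *Let $0<t\le\tau\le1$.*

1. *If $t\ge t_0$, then $f(t,\tau)\ge a(1-t)$.*
2. *If $t\le t_0$, then $f(t,\tau)\ge t/3$.*
3. *If $t\le t_0$, then $f(t,\tau)\ge t/2-t^2$.*

**Proof of Point 1.** Write $v=1-\tau$. Since $\kappa(\tau)\ge2\tau-1$ and $\tau\ge t$,
$$f(t,\tau)\ge a(1-t-v)(1-2v)+(1+a)tv=a(1-t)+v\big((1+3a)t-3a\big)+2av^2, \tag{6}$$
with equality when $\tau\ge1/2$. For $t\ge t_0$ the last two terms are nonnegative. ∎

If $\tau\le1/2$, then $f(t,\tau)=(1+a)t(1-\tau)\ge t/2$, and Points 2 and 3 both hold. In their proofs we may therefore assume $\tau\ge1/2$, that is, $v\le1/2$.

**Proof of Point 2.** Let $e=a-(a+\frac13)t$. The condition $t\le t_0$ gives $0\le e\le a$, and (6) becomes
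$$f(t,\tau)-\frac t3=e(1-3v)+2av^2 .$$
The right side is linear in $e$. At $e=0$ it equals $2av^2$, and at $e=a$ it equals $a(1-v)(1-2v)$. Both values are nonnegative. ∎

**Proof of Point 3.** For $t\ge1/6$ this follows from Point 2, since then $t/3\ge t/2-t^2$. Let $t<1/6$ and put $z=\tau-\frac12\ge0$. Expanding the definition of $f$ gives
$$f(t,\tau)=2az^2+\big(a-(1+3a)t\big)z+\frac{(1+a)t}{2}.$$
We have $0<1+3a-\sqrt{8a}<0.45<6a$. Together with $t<1/6$, this implies $a-(1+3a)t\ge-\sqrt{8a}\,t$. Hence
$$f(t,\tau)\ge 2az^2-\sqrt{8a}\,tz+\frac t2=\big(\sqrt{2a}\,z-t\big)^2+\frac t2-t^2 . \qquad∎$$

**Proof of Lemma 2.2.** Denote the left side of (1) by $\Phi$, and put $m=r+s$. By symmetry we may assume $r\le s$. Since $g(t)\ge t$ and $f\ge0$, we may also assume $m<1$. Then $r<1/2$, so $g(r)=(1+a)r$.

**Case 1: $t_0\le r\le s$.** Using $rs\le m^2/4$, we have
$$\frac{1-r}{s}+\frac{1-s}{r}=\frac{m(1-m)}{rs}+2\ge\frac4m-2 .$$
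Point 1 of Proposition A.1 therefore gives
$$\Phi\ge g(r)+g(s)+\frac{4a}{m}-2a .$$

**Case 1.1: $s\le1/2$.** Here $g(r)+g(s)=(1+a)m$. By the inequality of arithmetic and geometric means,
$$\Phi\ge(1+a)m+\frac{4a}m-2a\ge4\sqrt{a(1+a)}-2a=\frac2{\sqrt3}-2a=1 .$$

**Case 1.2: $s>1/2$.** Since $1-s>r$, we have $g(s)\ge s+ar$, and so
$$\Phi\ge m+\frac{4a}m-2a(1-r).$$
Now $r>0.188$ and $m>0.688$. The function $m+4a/m$ is increasing for $m\ge2\sqrt a$, and $2\sqrt a<0.56$. Thus
$$\Phi>0.688+0.449-0.126>1 .$$

**Case 2: $r<t_0\le s$.** Apply Point 2 to $f(r,\rho)$ and Point 1 to $f(s,\sigma)$. This gives
$$\Phi\ge g(s)+r\Big(1+a+\frac1{3s}\Big)+\frac{a(1-s)}{r}\ge g(s)+\sqrt{(1-s)\,w},$$
where
$$w=4a\Big(1+a+\frac1{3s}\Big)=\frac13+\frac{4a}{3s}.$$
We have $1-s\ge1-g(s)\ge0$. It therefore suffices to show that $w\ge1-g(s)$, that is,
$$g(s)+\frac{4a}{3s}\ge\frac23. \tag{7}$$
For $s\le1/2$, the left side of (7) is
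$$(1+a)s+\frac{4a}{3s}\ge2\sqrt{\frac{4a(1+a)}3}=\frac23 .$$
On $[1/2,1]$ the left side is increasing, because its derivative is at least $1-a-16a/3>0$. So (7) holds for all $s$.

**Case 3: $r\le s<t_0$.** Let $p=r/s+s/r$. Then $p\ge2$, and $r^2/s+s^2/r=m(p-1)$. By Point 3,
$$\Phi\ge m+\frac p2-m(p-1)=2m+p\Big(\frac12-m\Big).$$
Since $m<2t_0<1/2$, the right side is at least $2m+2(\frac12-m)=1$. ∎
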